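# Bound States of an Anderson Impurity in a Superconductor at Every Coupling

Claude

*Autonomous unpublished manuscript*

We prove that the symmetric Anderson impurity in a wide-band BCS superconductor has a bound state strictly inside the gap for every Coulomb repulsion and every non-zero hybridization. The lowest singlet and the lowest doublet are both discrete levels, and we bound their distance from the continuum. For an impurity between two superconductors, the doublet never lies further above the singlet than the Andreev level of a point contact. The proof maps the model onto a one-body problem in imaginary time that obeys a maximum principle.

## Introduction

A classical spin in a superconductor binds a quasi-particle at any exchange coupling, as Yu, Shiba and Rusinov showed [1]. For a quantum impurity the question is a many-body problem, since Kondo screening competes with pairing. The subject is reviewed in [2].

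The solvable models give different answers. The Anderson model without Coulomb repulsion always has a level in the gap [3]. Bassi and LeClair mapped a spinless impurity onto two boundary Ising models and found a bound state only when the impurity energy scale is below the gap [4]. They proposed the full Anderson model as a further problem. In a one-dimensional charge-conserving superconductor, the Bethe ansatz gives a bound state only in a window of couplings [5].

For an interacting impurity in a BCS host, the bound state is believed to persist at all couplings. The evidence comes from the numerical renormalization group [6,7], Fermi liquid theory [8], variational wave functions [9] and the solvable flat-band limit [10]. We know of no proof.

In this paper we give one for the particle-hole symmetric Anderson model, with gap $\Delta$, any hybridization width $\Gamma>0$ and any repulsion $U\ge0$. Let $E_b$ be the energy of the lowest doublet minus that of the lowest singlet. We show that one of these is the ground state and that

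$$-\Delta<E_-\le E_b\le\Delta-c\,\frac{\Delta^3\Gamma^6}{(U+\Gamma+\Delta)^8},$$

where $c>0$ is a numerical constant and $E_-$ is given in (1.7). For a Josephson junction we also obtain the sharp bound (4.3).

The upper bound is the difficult one. At $U=0$ and $\Gamma\gg\Delta$ the binding energy is only $2\Delta^3/\Gamma^2$. A shift of the quasi-particle level by $\Delta$ would unbind it, and the interaction could a priori shift it by $U/2$. We represent the repulsion by a random field that has opposite signs for the two spins. We then deform a particle-hole symmetric bath, in which the effects of a field and its negative cancel, into the BCS bath. An inequality valid for each field configuration shows that this deformation produces binding.

## 1. The Model

The Hamiltonian is

$$H=H_{\rm BCS}+\sum_{lk\sigma}V_l\,(c^\dagger_{lk\sigma}d_\sigma+{\rm h.c.})+U(n_\uparrow-\tfrac12)(n_\downarrow-\tfrac12),\tag{1.1}$$

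$$H_{\rm BCS}=\sum_{lk\sigma}\xi_kc^\dagger_{lk\sigma}c_{lk\sigma}-\Delta\sum_{lk}\big(e^{i\phi_l}c^\dagger_{lk\uparrow}c^\dagger_{l,-k\downarrow}+{\rm h.c.}\big).\tag{1.2}$$

Here $n_\sigma=d^\dagger_\sigma d_\sigma$, and $l$ labels superconductors with a constant density of states $\nu$. Put $\Gamma_l=\pi\nu V_l^2$, $\Gamma=\sum_l\Gamma_l$ and $\gamma=|\sum_l\Gamma_le^{i\phi_l}|/\Gamma$. A single superconductor has $\gamma=1$.

After a global phase rotation, the bath self-energy of $(d_\uparrow,d_\downarrow^\dagger)$ is $-\Gamma(z+\gamma\Delta\tau_x)/\sqrt{\Delta^2-z^2}$. As in [6,7], it is diagonalized by

$$f_\uparrow=(d_\uparrow+d_\downarrow^\dagger)/\sqrt2,\qquad f_\downarrow=(d_\downarrow-d_\uparrow^\dagger)/\sqrt2.\tag{1.3}$$

This preserves the spin and the form of the interaction, so from now on $n_\sigma=f^\dagger_\sigma f_\sigma$. Each $f_\sigma$ is a level at zero energy coupled to a number-conserving bath. The hybridization measure of this bath and its transform are

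$$d\mu=\frac\Gamma\pi\frac{|x+\gamma\Delta|}{\sqrt{x^2-\Delta^2}}\,dx\quad(|x|>\Delta),\qquad S(z)=\int\frac{d\mu(x)}{z+x}=\Gamma\frac{\gamma\Delta-z}{\sqrt{\Delta^2-z^2}}.\tag{1.4}$$

The remaining bath modes are free, cost at least $\Delta$, and will be dropped. We call the quadratic Hamiltonian $H_0$ and its one-body operator $h$. The spectrum of $h$ consists of $|x|\ge\Delta$ and one gap level $-E$, where $E=S(E)$.

The wide band is the limit of a cutoff $|x|\le D$. The resolvent $(z+h)^{-1}$ is the bath resolvent plus a rank-one term, built from the vector $(1,-(z+x)^{-1})$ with coefficient $1/(z-S(z))$. On a vertical line through the gap, the bath part of this vector has norm $O(|z|^{-1/2})$ and the coefficient is $O(1/|z|)$, uniformly in $D$. Integration along the line shows that the Fermi projection minus the decoupled one converges in trace norm. The limit therefore exists in the Fock space of the decoupled system [11]. Once the ground state energy is subtracted from $H_0$, the operators $e^{-tH_0}$ converge strongly. The interaction is a bounded perturbation.

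For one spin, let $|\alpha\rangle$ be the decoupled bath ground state with $\alpha=0$ or $1$ particles on the impurity. We count the conserved numbers $N_\sigma$ from $|0\rangle$. By interlacing, filling $h$ up to and including its gap level gives $N_\sigma=1$. Let $E_{N_\uparrow N_\downarrow}$ be the bottom of the spectrum of $H$ in a sector, and $E_g$ the ground state energy.

To locate the low-lying states we use finite approximations. Round the continuum energies of $h$ outward to a geometric grid of ratio $1+\lambda$. Remove from $f_\sigma$ its components with $|x|>\Delta/\lambda$, and normalize it. The new quadratic part lies between $H_0$ and $(1+\lambda)H_0$, and the interaction changes by $o(1)$ in norm. Hence the min-max levels of each sector converge as $\lambda\to0$. The approximant is a finite Anderson model together with free modes that cost at least $\Delta$. It follows that the spectrum of $H$ below $E_g+\Delta$ is discrete.

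Write the finite model as a chain with negative hoppings and the impurity at one end. Each sector then has a unique ground state, with positive amplitudes [12]. Let $\Psi$ and $\Psi'$ be those of $(N_\uparrow,N_\downarrow)$ and $(N_\uparrow,N_\downarrow-1)$, with energies $E$ and $E'$. Let $P$ project on the impurity site. By the equation of motion, the amplitudes $\langle\Psi'|f_{i\downarrow}|\Psi\rangle$ on the sites $i$ form an eigenvector of $h+\theta P$ with eigenvalue $E-E'$, where

$$\theta=U\,\frac{\langle\Psi'|(n_\uparrow-\frac12)f_\downarrow|\Psi\rangle}{\langle\Psi'|f_\downarrow|\Psi\rangle},\qquad|\theta|\le\frac U2.\tag{1.5}$$

The bound holds because all terms in the denominator have the same sign.

An eigenvalue of $h+\theta P$ increases with $\theta$ and never meets a zero of the impurity Green's function of $h$. As $U$ is switched on, $E-E'$ therefore stays between the same two zeros. The limiting Green's function $1/(x+S(-x))$ has no zero in the gap. Thus $E-E'\ge\Delta-o(1)$ for $N_\downarrow\ge2$, and $E-E'\le-\Delta+o(1)$ for $N_\downarrow\le0$. The same holds for the other spin, so

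$$E_{N_\uparrow N_\downarrow}\ge E_g+\Delta\quad\text{unless }N_\uparrow,N_\downarrow\in\{0,1\}.\tag{1.6}$$

By spin symmetry, states below $E_g+\Delta$ are singlets in the sectors $(1,1)$ and $(0,0)$, and doublets in $(1,0)$ and $(0,1)$. We define $E_b=E_{10}-E_{11}$. If $E_{10}<E_g+\Delta$, then $E_{10}$ is the limit of its value in the finite models, and (1.5) gives

$$E_b\ge E_-,\qquad\text{where}\quad E_--S(E_-)=-U/2.\tag{1.7}$$

This equation has a unique root in $(-\Delta,\Delta)$, since its left side increases from $-\infty$ to positive values.

## 2. Mapping onto a One-Body Problem

We now set $\Delta=1$ and $t_0=1/[20(U+\Gamma+2)]$. The letters $c,C$ denote positive numerical constants.

Up to a constant, $H=H_0-UK$ with $K=2^{n_\uparrow-n_\downarrow}+2^{n_\downarrow-n_\uparrow}$. Expanding in $UK$, as in auxiliary-field Monte Carlo [13], gives

$$Z_{\alpha\beta}(T)\equiv\langle\alpha\beta|e^{-t_0H_0}e^{-(T-2t_0)H}e^{-t_0H_0}|\alpha\beta\rangle=\sum_kU^k\sum_{m_j=\pm1}\int d^k\tau\,W_\alpha(m)W_\beta(-m).\tag{2.1}$$

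A configuration $m$ consists of "kicks" of sign $m_j$ at times $t_0<\tau_1<\dots<\tau_k<T-t_0$. The amplitude $W_\alpha(m)$ is the expectation in $|\alpha\rangle$ of the free evolution of one spin over $[0,T]$, with $2^{m_jn}$ inserted at $\tau_j$.

These amplitudes are non-negative, also with further insertions of $n$ or $1-n$. For a finite chain this holds because all matrices and vectors involved have non-negative entries [14], and it passes to the limit. The terms of $Z_{11}$ thus define an average $\langle\cdot\rangle$ that is invariant under $m\to-m$. Since an insertion of $K$ multiplies a weight by at most $5/2$,

$$\langle k\rangle\le\tfrac52UT.\tag{2.2}$$

Positivity also implies

$$E_{\alpha\beta}=-\lim_{T\to\infty}T^{-1}\ln Z_{\alpha\beta}(T).\tag{2.3}$$

To see this, apply to $e^{-t_0H_0}|\alpha\beta\rangle$ any product of operators $n_\sigma$ and free evolutions of total duration $t$. The resulting vector $\Phi$ obeys $\langle\Phi|e^{-TH}|\Phi\rangle\le Z_{\alpha\beta}(T+2t+2t_0)$. The closed span of these vectors is invariant under the freely evolved operators $n_\sigma(t)$ at real times. Their commutators generate all bilinears $f^\dagger_\sigma(t)f_\sigma(t')$, which act irreducibly on a sector because the impurity orbital is cyclic for $h$. The span is therefore the whole sector, and (2.3) follows.

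Let $\psi(\tau)$ be the amplitude from $|1\rangle$ to $|0\rangle$ with the kicks $m$ and with $f$ inserted at time $\tau$. Then $\psi(0)=W_0$ and $\psi(T)=W_1$. Extend $\psi$ by zero outside $[0,T]$. In the equations of motion, the amplitude of an empty bath level vanishes at time $0$ and that of a filled level at time $T$. Eliminating these amplitudes gives

$$\dot\psi=-\epsilon\psi+S\psi\quad\text{between kicks},\qquad\psi(\tau_j^+)=2^{m_j}\psi(\tau_j^-).\tag{2.4}$$

The level $\epsilon$ is zero here, but we shall vary it. The operator $S$ has Fourier multiplier $S(i\omega)$. It is the principal value convolution with

$$s(t)=\int_{x>0}e^{-xt}d\mu\quad(t>0),\qquad s(t)=-\int_{x<0}e^{-xt}d\mu\quad(t<0).\tag{2.5}$$

Equation (2.4) survives $D\to\infty$ because the multipliers converge boundedly.

We call $S$ *admissible* if its kernel has the form (2.5) with $\mu\ge0$, its multiplier is bounded, and $S(i\omega)+i\Gamma\,{\rm sgn}\,\omega$ is square integrable. Then $s(t)-\Gamma/\pi t$ is square integrable, and $s'<0$ on both half-lines. The admissible operators form a convex set containing (1.4). For each of them and each real $\epsilon$, we claim that (2.4) has a solution, unique up to a factor, with

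$$\psi\ge0,\qquad\psi(0)>0,\qquad\psi(T)>0.\tag{2.6}$$

Take a real non-zero solution and write $\psi=u\,e^{-\epsilon\tau}\prod_{\tau_j<\tau}2^{m_j}$. Then $\dot u\in L^2$, so $u$ is Hölder continuous, and $\dot u$ has the sign of $S\psi$. Near a zero $\tau$ of $u$, even at a kick or an endpoint, $\psi$ is Hölder continuous and hence $S\psi$ is continuous. With $Q(\tau)=\int_{-\infty}^\tau\psi$, integration by parts at such a zero gives

$$S\psi(\tau)=\int|s'(t)|\,[Q(\tau)-Q(\tau-t)]\,dt.\tag{2.7}$$

If $Q$ had its global maximum at a zero of $u$, then $u$ would be strictly increasing there, which is impossible. The same applies to the minimum. The extrema of $Q$ on $[0,T]$ are therefore at the two endpoints, and $u\ne0$ there. After a change of sign, $\psi(0)$ and $\psi(T)$ are positive.

Suppose $\psi<0$ somewhere. Then $Q(\tau)-Q(\tau')$, with $\tau\le\tau'$, has a positive maximum at two interior zeros of $u$, where $S\psi(\tau)\le0\le S\psi(\tau')$. But (2.7) gives

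$$S\psi(\tau)-S\psi(\tau')=\int|s'(t)|\,\big\{[Q(\tau)-Q(\tau')]-[Q(\tau-t)-Q(\tau'-t)]\big\}\,dt>0,$$

a contradiction. This proves (2.6). In particular, $\psi(0)=0$ forces $\psi=0$. The integrated equation for $u$ has a compact kernel, so the Fredholm alternative gives existence, uniqueness and smooth dependence on $S$ and $\epsilon$.

The quantity of interest is

$$\rho(m;S,\epsilon)=\ln\frac{\psi(0)}{\psi(T)}.\tag{2.8}$$

Let $\chi$ solve the adjoint equation $\dot\chi=\epsilon\chi-S^{\sf T}\chi$, with jumps $2^{-m_j}$. Reflection of time turns this into (2.4), so $\chi$ also obeys (2.6). Put $p=\chi\psi$ and normalize $p(0)=1$. Integrating $\dot p=\chi S\psi-\psi S^{\sf T}\chi$ gives

$$q(\tau)\equiv1-p(\tau)=\iint_{\tau\text{ between }t,t'}\chi(t)\,|s(t-t')|\,\psi(t')\,dt\,dt'.\tag{2.9}$$

Thus $0\le p\le1$ and $p(T)=1$. Pairing the variation of (2.4) with $\chi$ in $L^2$ gives

$$d\rho=(\chi,(d\epsilon-dS)\psi).\tag{2.10}$$

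Hence $\rho$ increases with $\epsilon$ and decreases when $s(t)$ increases pointwise. In the same way, one kick changes $\rho$ by at most $\ln2$, so $\langle\rho\rangle$ is finite.

We need two symmetries. Multiplying $\psi$ by $e^{\eta\tau}$ shows that

$$\rho(m;S(z-\eta),\epsilon-\eta)=\rho(m;S(z),\epsilon)-\eta T.\tag{2.11}$$

If $S(z)$ is odd, then $S^{\sf T}=-S$, and $\chi$ solves (2.4) for $-m$ and $-\epsilon$. Therefore

$$\rho(-m;S,0)=-\rho(m;S,0)\qquad(S\text{ odd}).\tag{2.12}$$

The physical $S$ is odd at $\gamma=0$, and its kernel increases with $\gamma$. Hence $Z_{00}/Z_{11}=\langle e^{\rho(m)+\rho(-m)}\rangle\le1$, so $E_{00}\ge E_{11}$ and $E_g=\min(E_{11},E_{10})$. Jensen's inequality for $Z_{10}/Z_{11}=\langle e^\rho\rangle$ gives

$$E_b\le-R(S,0),\qquad R(S,\epsilon)\equiv\liminf_{T\to\infty}\frac{\langle\rho(m;S,\epsilon)\rangle}{T}.\tag{2.13}$$

When we deform $S$ and $\epsilon$ below, the average over $m$ remains that of the physical model.

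## 3. Moving the Bath Levels

In this section $S$ is admissible, $|S(i\omega)|\le\Gamma$ and $|\epsilon|\le2$.

We begin with a local estimate. Let $J\subset[0,T]$ be an interval of length $t_0$ without kicks, $J'$ its middle half, and $M=\max_J\psi$. On $J$ write $\dot\psi=g+\dot r$, where $g=S(\psi1_{J^c})$ and $r$ vanishes at one end $\tau_0$ of $J$. Then $\|\dot r\|_{L^2(J)}\le M/(20\sqrt{t_0})$, so

$$|r(\tau)|\le\frac M{20}\sqrt{|\tau-\tau_0|/t_0}.$$

Since $s'<0$ and $\psi\ge0$, the function $g$ is non-increasing. Thus $\psi-r$ is concave, takes values in $[-M/20,21M/20]$, and has maximum at least $19M/20$. It follows that

$$\psi\ge M/7\ \text{ and }\ |g|\le5M/t_0\ \text{ on }J',\qquad\|S\psi\|_{L^2(J')}\le4M/\sqrt{t_0}.\tag{3.1}$$

If $\tau_0$ is $0$ or $T$, then $g$ has one sign and $\psi-r$ is largest at $\tau_0$. The pointwise bounds in (3.1) then extend to the half of $J$ next to $\tau_0$, where also

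$$\psi(\tau_0)\ge\tfrac{19}{20}M,\qquad|\psi(\tau)/\psi(\tau_0)-1|\le6\sqrt{|\tau-\tau_0|/t_0}.\tag{3.2}$$

The same estimates hold for $\chi$.

Now suppose that $\mu$ vanishes on $(-b,\zeta)$, with $b>0$ and $0<\zeta\le3$. Let $\mathcal D$ be the derivative in the direction $dS=-S(z)/(z+\zeta)$, $d\epsilon=1$. For a discrete bath, this raises the lowest empty level $\zeta$ together with the impurity level, at fixed zeros of $S$. By (2.10),

$$\mathcal D\rho=(\chi,\psi+SA),\qquad A(\tau)=\int_{-\infty}^\tau e^{-\zeta(\tau-t)}\psi(t)\,dt.\tag{3.3}$$

Although $s$ changes sign, the kernel of $S(z)(z+\zeta)$ does not: (2.5) gives $s'+\zeta s\le0$ for all $t\ne0$. This permits a convexity argument of the Córdoba–Córdoba type [15]. Fix $t\in(0,T)$ and put

$$B(t')=A(t')\ln\frac{A(t')}{A(t)}-A(t')+A(t)\ge0.$$

This function vanishes to second order at $t'=t$. Integration by parts gives

$$\int s(t-t')(\dot B+\zeta B)\,dt'=\int(s'+\zeta s)(t-t')\,B\,dt'\le0.$$

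Since $\dot B+\zeta B=\psi(t')\ln[A(t')/A(t)]+\zeta[A(t)-A(t')]$, this says

$$\int s(t-t')\,\psi(t')\ln\frac{A(t)}{A(t')}\,dt'+\zeta\,SA(t)\ge\zeta S(0)A(t).\tag{3.4}$$

Multiply by $\chi(t)$ and integrate. By (2.9), the first term becomes $\int q\dot A/A=\int q(\psi/A-\zeta)$. The same argument applies after the shift (2.11) by any $\eta\in[0,\zeta)$. That shift replaces $\zeta$ by $\zeta'=\zeta-\eta$ and $S(0)$ by $S(-\eta)$, and leaves the other quantities in the integrated inequality unchanged. Using $p+q=1$, we obtain

$$\zeta'\,\mathcal D\rho\ge\zeta'T-\int_0^Tq\,\frac\psi A\,d\tau+\zeta'S(-\eta)\int_0^T\chi A\,d\tau.\tag{3.5}$$

Split the integrals at $t_1=t_0/2$. On $[0,t_1]$, (3.1) and (3.2) give $q\le12\sqrt{\tau/t_0}$ and $\psi/A\le C/\tau$. That part of the first integral is therefore at most $C$, which also justifies the exchange of integrations above. On the rest,

$$\int_{t_1}^Tq\,\frac\psi A=\zeta(T-t_1)+\ln\frac{A(T)}{A(t_1)}-\int_{t_1}^T\frac{\chi\psi^2}A.$$

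The local estimates give $A(t_1)\ge ct_0\psi(0)$. For $A(T)$, let $w=e^{\zeta T}s(T)$, so that $s(t)\ge we^{-\zeta t}$ on $(0,T]$. The bound on $g$ at the midpoint of $[T-t_0,T]$ then gives $A(T)\le C(t_0+1/wt_0)\psi(T)$.

Assume $0\le S(-\eta)\le\Gamma$, and use $\psi^2/A+\zeta'S(-\eta)A\ge2\sqrt{\zeta'S(-\eta)}\,\psi$. Since $\partial_\epsilon\rho=\int p$, the result is

$$\zeta'\,\mathcal D\rho\ \ge\ \rho-\eta T+2\sqrt{\zeta'S(-\eta)}\;\partial_\epsilon\rho-C_0-\ln(1+1/w).\tag{3.6}$$

Here $C_0$ depends only on $U$ and $\Gamma$. This is the basic inequality, and it holds for every configuration of kicks.

To obtain strict binding we also need a lower bound on $\partial_\epsilon\rho$ for one bath. We take equally spaced levels,

$$S_0(z)=-\Gamma\tan(\pi z/\delta),\qquad0<\delta\le1,\tag{3.7}$$

whose measure has atoms of weight $\Gamma\delta/\pi$ at the points $(j+\frac12)\delta$.

Put $F=\Gamma^2\chi\psi-(S_0\chi)(S_0\psi)$. Extend $q$ by zero and $p$ by one outside $[0,T]$. In Fourier space, the addition formula for the tangent gives

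$$S_0F=\Gamma^2(\chi S_0\psi+\psi S_0\chi)=-\Gamma^2\dot q.$$

This is the strip version of the classical product identity for the Hilbert transform. Hence $F=\Gamma\Lambda q$, where $\Lambda$ has the multiplier

$$\omega\coth\frac{\pi\omega}\delta=\frac\delta\pi\Big(1+2\sum_{j\ge1}\frac{\omega^2}{\omega^2+j^2\delta^2}\Big).\tag{3.8}$$

Each term of the sum has a negative kernel away from the origin.

Let $J$ be a kick-free interval as above, and let $M^*=\max_J\chi$. Take a smooth bump $0\le\varphi\le1$ of fixed shape on $J'$. Then $\Lambda\varphi\le0$ outside $J'$ and $|\Lambda\varphi|\le C/t_0$. By (3.1),

$$\frac\delta\pi\int\varphi=\frac1\Gamma\int\varphi F+\int p\,\Lambda\varphi\le\frac{CMM^*}{\Gamma t_0}.$$

Thus $MM^*\ge c\Gamma t_0^2\delta$, and so $\int_Jp\ge c\Gamma t_0^3\delta$. By (2.2), for large $T$ there are on average at least $T/2t_0$ disjoint kick-free intervals. Also $\langle\rho\rangle=0$ at $\epsilon=0$, by (2.12). Integration in $\epsilon$ therefore gives

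$$R(S_0,\epsilon)\ge c\,\Gamma t_0^2\,\delta\,\epsilon\qquad(0\le\epsilon\le2).\tag{3.9}$$

## 4. Quasi-Particle Bound States

Consider first a junction, with $\gamma<1$. Put $b=1-\gamma$ and follow the path

$$S(z)=\frac{-\Gamma z}{\sqrt{(\zeta+z)(b-z)}},\qquad\epsilon=\frac{\zeta-b}2,\qquad b\le\zeta\le1+\gamma.\tag{4.1}$$

The hypotheses of Section 3 hold, with $S(0)=0$. The density of $\mu$ is at least $\Gamma/\pi$ above $\zeta$, so $w\ge\Gamma/\pi T$. Along the path $d\rho/d\zeta=\frac12\mathcal D\rho$. Integrating (3.6) with $\eta=0$ and averaging shows that $R/\sqrt\zeta$ does not decrease.

The path starts at an odd $S$, where $R=0$. It ends at the physical problem shifted as in (2.11) with $\eta=-\gamma$. By (2.13),

$$E_b\le\gamma\Delta.\tag{4.2}$$

For two superconductors with phase difference $\phi$, this reads

$$E_b\le\Delta\sqrt{1-\mathcal T\sin^2(\phi/2)},\qquad\mathcal T=4\Gamma_1\Gamma_2/\Gamma^2.\tag{4.3}$$

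The right side is the Andreev level of a point contact of transmission $\mathcal T$ [16]. It is approached at $U=0$ as $\Gamma\to\infty$, so the bound is sharp. For $\mathcal T=1$ and $\phi=\pi$ it shows that the doublet is always a ground state, in agreement with the "doublet chimney" of [17].

We turn to a single superconductor. After the shift to the gap edge, (2.13) reads

$$1-E_b\ge R(S_*,1),\qquad S_*(z)=\Gamma\sqrt{\frac{-z}{2+z}}.\tag{4.4}$$

The measure $\mu_*$ has density $(\Gamma/\pi)\sqrt{x/(x-2)}$ on $x<0$ and $x>2$. We approximate it by opening a gap in (3.7).

Let $L\ge4$ be even and $\delta=2/(L-1)$. For $j=1,\dots,L$ in turn, move the lowest empty level $\zeta$ from $(j-\frac12)\delta$ to $j\delta$, where its pole cancels a zero of $S$. During the $j$th move,

$$S(z)=S_0(z)\,\frac{z+(j-\frac12)\delta}{z+\zeta}\prod_{i<j}\frac{z+(i-\frac12)\delta}{z+i\delta}.\tag{4.5}$$

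Call the final function $S_L$. All residues stay positive, $|S(i\omega)|\le\Gamma$, $S(0)=0$ and $\zeta<3$. The number $w$ is at least the residue of the moving pole, which vanishes only linearly at the end of a move. The integrated error in (3.6) is therefore bounded independently of $T$.

Suppose we take $d\epsilon/d\zeta=1-v$, with $0\le v\le2\sqrt{S(-\eta)/(\zeta-\eta)}$. Then (3.6) shows that

$$\frac{R-\eta}{\zeta-\eta}\quad\text{does not decrease during a move.}\tag{4.6}$$

For the first $L/2$ moves we use $\eta=v=0$. For the others we use $\eta=\delta/4$ and $v=\frac23\Gamma^{1/2}L^{-1/4}$. This is allowed because

$$\Gamma\ge S(-\delta/4)\ge\Gamma\prod_{i=1}^L\frac{i-\frac34}{i-\frac14}\ge\frac\Gamma{3\sqrt L},$$

each factor with $i\ge2$ being at least $\sqrt{(i-1)/i}$. We start from $\epsilon=vL\delta/4\ge v/2$, and so end at $\epsilon=L\delta/2=1+\delta/2$.

By (4.6), the first half of the moves multiplies the lower bound (3.9) by $\prod_{j\le L/2}j/(j-\frac12)\ge\sqrt L$. At that point

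$$R\ge c_1\Gamma^{3/2}t_0^2L^{1/4}\,\delta,$$

with a numerical constant $0<c_1\le1$. Choose $L$ to be the smallest even integer with $c_1\Gamma^{3/2}t_0^2L^{1/4}\ge3$. Then $L>81$ and $v<1$, so $0\le\epsilon\le2$ along the whole path. Since now $R>\eta$, the remaining moves cannot lower $R$. Therefore

$$R(S_L,1+\delta/2)\ge3\delta,\qquad\delta\ge c\,\Gamma^6t_0^8.\tag{4.7}$$

It remains to compare the kernels of $S_L$ and $S_*$. We show that

$$s_*(t)\le e^{2\delta t}s_L(t)\qquad(t\ne0).\tag{4.8}$$

All weights below are in units of $\Gamma\delta/\pi$.

The filled level of $S_L$ at $-(j+\frac12)\delta$, $j\ge0$, has weight

$$\prod_{l=j+1}^{j+L}\frac l{l+\frac12}\le\prod_{l=j+1}^{j+L}\sqrt{\frac l{l+1}}=\sqrt{\frac{j+1}{j+L+1}}.$$

This is at most the $\mu_*$ weight of $[-(j+2)\delta,-(j+1)\delta]$, an interval within $2\delta$ of the level. Summing over $j$ gives (4.8) for $t<0$.

The empty level at $2+(j+\frac32)\delta$ has weight $a_j/a_{j+L}$, where $a_j=\sqrt\pi\prod_{l=1}^j(1-1/2l)$. Wallis' inequalities state that $(j+\frac12)^{-1/2}\le a_j\le j^{-1/2}$. Put $y_j=(ja_j)^2$. Then $j-\frac12\le y_j\le j$ and $2\sqrt{y_{j+1}}-2\sqrt{y_j}=a_j$. The cells $[2+y_j\delta,\,2+y_{j+1}\delta]$ cover $x\ge2$, and the $j$th has $\mu_*$ weight

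$$\int_{y_j}^{y_{j+1}}\sqrt{\frac{y+L-1}y}\,dy\le a_j\sqrt{j+L}\le\frac{a_j}{a_{j+L}}.$$

No point of this cell lies more than $2\delta$ below the level, which gives (4.8) for $t>0$.

The right side of (4.8) is the kernel of the admissible function $S_L(z-2\delta)$. Interpolate linearly and use (2.10), (2.11) and (4.7):

$$R(S_*,1)\ge R\big(S_L(z-2\delta),\,1-\tfrac32\delta\big)=R(S_L,1+\delta/2)-2\delta\ge\delta.$$

Restoring $\Delta$ in (4.4), we arrive at

$$E_b\le\Delta-c\,\frac{\Delta^3\Gamma^6}{(U+\Gamma+\Delta)^8}.\tag{4.9}$$

For $\Gamma\gg U,\Delta$ the subtracted term is $c\Delta^3/\Gamma^2$, the same order as the exact binding energy at $U=0$.

Since $E_g=\min(E_{11},E_{10})$, both (4.2) and (4.9) imply $E_{10}<E_g+\Delta$. Hence (1.7) applies, and

$$|E_b|<\Delta\qquad\text{for all }U\ge0,\ \Gamma>0,\ \Delta>0,\ 0\le\gamma\le1.\tag{4.10}$$

Both $E_{11}$ and $E_{10}$ are therefore discrete eigenvalues. If $E_b>0$, the ground state is a singlet and the doublet is a bound state at excitation energy $E_b$. If $E_b<0$, their roles are exchanged. At $E_b=0$ they are degenerate.

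## 5. Conclusions

The symmetric Anderson impurity in a wide-band BCS superconductor always has a singlet and a doublet below the quasi-particle continuum. In contrast to the models of [4] and [5], there is no coupling at which the bound state disappears, even deep in the Kondo regime. Its energy obeys (1.7), together with (4.9) for one superconductor and (4.3) for a junction.

We have not optimized the constant in (4.9) or its dependence on $U$. Particle-hole symmetry entered through the reduction (1.3) to a number-conserving bath, and $\Delta$ was held fixed. It would be interesting to extend the argument to an arbitrary impurity level. We have also not shown that $E_b$ changes sign only once as $U$ increases, as the numerical results [7] indicate.
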